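# Derivations from arbitrary subalgebras into algebras of measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, de Pagter and Sukochev characterized the type I von Neumann algebras $M$ for which every derivation of $LS(M)$, $S(M)$ or $S(M,\tau)$ is inner. Later work removed the type I assumption. We treat an arbitrary inclusion $N\subseteq M$. We determine exactly when every derivation from $N$ into $LS(M)$ or $S(M,\tau)$ is continuous, and we reduce innerness to the case of bounded coefficients. In particular, for finite $M$, every derivation $S(N)\to S(M)$ is inner if and only if the type I summand of $N$ is atomic. The main tool is a unitarization theorem for groups of operators that are only bounded in measure.

## 1. Introduction

Let $M$ be a von Neumann algebra. We write $LS(M)$ and $S(M)$ for the algebras of locally measurable and measurable operators. If $\tau$ is a faithful normal semifinite trace, $S(M,\tau)$ is the algebra of $\tau$-measurable operators, and $\mu_t(x)$ is the singular value function. We give $LS(M)$ the local measure topology and $S(M,\tau)$ the measure topology.

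Subalgebras of $M$ contain its unit, and continuity of a map defined on one refers to the operator norm. A derivation into a bimodule $E$ is *inner* if it equals $\operatorname{ad}a:x\mapsto ax-xa$ for some $a\in E$. We write $H^1$ for derivations modulo inner ones, and $H^1_c$ for continuous derivations modulo inner ones.

### Previously known results

**Derivations defined on all of $M$.** Ber, de Pagter and Sukochev [BPS] considered $M$ of type I with separable predual. They proved that every derivation of $LS(M)$, $S(M)$ or $S(M,\tau)$ is inner if and only if the finite type I summand of $M$ is atomic; see also [AAK]. Ber, Chilin and Sukochev [BCS2] settled the properly infinite case. Ber, Kudaybergenov and Sukochev [BKS] settled type II₁. Thus the criterion is known for $LS(M)$ for every $M$.

**Derivations defined on a subalgebra.** Here the known results concern normed or quasi-normed targets. Huang and Sukochev [HS] treated Banach symmetric spaces with the Levi property. Gao, Huang, Xu and Zhu [GHXZ] recently proved innerness for derivations from any C\*-subalgebra into $L_p$ and $L_{p,s}$ for all $0<p<\infty$, and into a class of quasi-Banach interpolation spaces.

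We treat the endpoint $p=0$, where there is no integrability assumption and continuity can fail. To my knowledge, the results below are new for proper subalgebras, even for inclusions of II₁ factors.

### New results

Let $N\subseteq M$ be a von Neumann subalgebra, and let $E$ be $LS(M)$ or $S(M,\tau)$. Call a nonzero projection $p\in N'\cap M$ an **obstruction** if

- $Np\cong M_k(L^\infty(Y))$ for some $k<\infty$ and some atomless measure space $Y$, and
- every closed densely defined operator affiliated with $Np$, extended by $0$ on $1-p$, belongs to $E$.

**Theorem A.** *Let $N\subseteq M$ be any inclusion of von Neumann algebras, and let $E=LS(M)$ or $E=S(M,\tau)$.*

1. *Every derivation $N\to E$ is continuous if and only if there is no obstruction.*
2. *Every derivation $N\to E$ is inner if and only if there is no obstruction and every derivation $N\to M$ is implemented by an element of $E$. For $E=S(M,\tau)$, the last condition is equivalent to $H^1(N,M)=0$.*

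**Corollary B.** *Assume one of the following:*

- *(a) $M$ is finite and $E=S(M)$;*
- *(b) $\tau$ is semifinite on $N$, and $E=S(M,\tau)$ or $E=LS(M)$;*
- *(c) $N=M$ and $E=LS(M)$.*

*Let $\mathcal A$ be an algebra of operators affiliated with $N$ such that $N\subseteq\mathcal A\subseteq E$. Then every derivation $\mathcal A\to E$ is inner if and only if the finite type I summand of $N$ is atomic.*

For $N=M$ this recovers the criterion of [BPS, BCS2, BKS], with an independent proof of innerness. (The statement for $S(M)$ follows from the one for $LS(M)$ exactly as in [BPS].)

For continuous derivations, the domain can be any C\*-subalgebra and the result is quantitative.

**Theorem C.** *There is an absolute constant $C\ge1$ such that the following hold for every C\*-subalgebra $A\subseteq M$.*

1. *Let $\delta:A\to S(M,\tau)$ be a derivation. Let $f:(0,\infty)\to(0,\infty)$ be non-increasing, with $\mu_t(\delta(u))\le f(t)$ for all unitaries $u\in A$. (Such an $f$ exists exactly when $\delta$ is continuous.) Then $\delta=\operatorname{ad}a+\delta_0$, where*
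$$\mu_{Ct}(a)\le Cf(t)\quad(t>0),\qquad \delta_0(A)\subseteq M,\qquad \|\delta_0\|\le Cf(\infty).$$
*Moreover, the natural map $H^1(A,M)\to H^1_c(A,S(M,\tau))$ is bijective.*
2. *For every continuous derivation $\delta:A\to LS(M)$ there are $a\in LS(M)$ and a central partition of unity $(z_j)$ such that each $z_j(\delta-\operatorname{ad}a)$ maps $A$ into $M$.*
3. *If $M$ is finite, every continuous derivation $A\to S(M)$ is inner.*

Corollary 6.2 derives from this estimate the $L_{p,s}$ bounds of [GHXZ], together with bounds under arbitrarily weak moment conditions.

These results rest on the following theorem.

**Theorem D.** *Let a group $G$ act on $(M,\tau)$ by trace-preserving automorphisms $\alpha_g$. Let $\pi(g)\in S(M,\tau)$ be invertible, with $\pi(gg')=\pi(g)\alpha_g(\pi(g'))$. Suppose that $\mu_t(\pi(g))\le\varphi(t)<\infty$ for all $g$ and all $t>0$, where $\varphi$ is non-increasing. Put $\kappa=\max(1,\varphi(\infty))$. Then there is a positive invertible $h\in S(M,\tau)$ with*
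$$\mu_{16t}(h^{\pm1})\le9\kappa^4\varphi(t)^2,\qquad \pi(g)\alpha_g(h)\pi(g)^*\le\kappa^8h\quad(g\in G).$$
*If $\kappa=1$, then $h^{-1/2}\pi(g)\alpha_g(h^{1/2})$ is unitary for every $g$.*

When $\tau(1)<\infty$ one can always take $\kappa=1$. So every subgroup of $GL(S(M))$ that is bounded in measure is conjugate to a group of unitaries. For norm-bounded groups this is the theorem of Vasilescu and Zsidó [VZ]. Theorem D is also a noncommutative version of the results of Moore and Schmidt on tight cocycles [MS].

We do not address the classical bounded question of whether $H^1(N,M)=0$ for every inclusion. Theorem A shows that unbounded coefficients add exactly one further phenomenon, the obstruction projections.

## 2. Preliminaries

In Sections 2–5 we write $S=S(M,\tau)$. For $x\in S$ put
$$n_x(\lambda)=\tau(1_{(\lambda,\infty)}(|x|)),\qquad \operatorname{rk}x=n_x(0),\qquad \mu_\infty(x)=\lim_{t\to\infty}\mu_t(x).$$
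We use the standard properties of singular values [FK]. In particular, $\mu_t(x)\le\lambda$ if and only if $n_x(\lambda)\le t$, and
$$n_{x+y}(\lambda+\lambda')\le n_x(\lambda)+n_y(\lambda'),\qquad \mu_{s+t}(xy)\le\mu_s(x)\mu_t(y).$$
A subset of $S$ is bounded in measure if and only if each $\mu_t$ is bounded on it.

*Cutting $x$ at $\lambda$* means writing $x=x'+x''$ with $x'=x1_{[0,\lambda]}(|x|)$. Then $\|x'\|\le\lambda$ and $\operatorname{rk}x''=n_x(\lambda)$. An automorphism fixing $x$ fixes both pieces.

Let $\mathcal P$ be the set of positive elements that are invertible in $S$. Inversion reverses the order on $\mathcal P$, and any element dominating a member of $\mathcal P$ belongs to $\mathcal P$.

**Lemma 2.1.**

(a) *Let $b_i\in\mathcal P$ satisfy $b_i\le1$, with $\{b_i^{-1}\}$ bounded in measure. Then the ultraweakly closed convex hull of the $b_i$ lies in $\mathcal P$.*

(b) *An increasing net $(h_i)$ in $\mathcal P$ that is bounded in measure has a supremum $h\in\mathcal P$, and $(1+h_i)^{-1}\downarrow(1+h)^{-1}$ strongly.*

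*Proof.* (a) Given $t>0$, there are $c>0$ and projections $p_i$ with $\tau(p_i)\le t$ and $b_i\ge c(1-p_i)$. The set $\{y:0\le y\le1,\ \tau(y)\le t\}$ is convex and ultraweakly compact. So each $b$ in the hull satisfies $b\ge c(1-y)$ for some $y$ in this set. For $e=1_{[0,c/2]}(b)$ we obtain $e\le2eye$, hence $\tau(e)\le2t$. Since $t$ is arbitrary, $b\in\mathcal P$.

(b) By (a), the strong limit $b$ of $(1+h_i)^{-1}$ lies in $\mathcal P$. Take $h=b^{-1}-1$. ∎

## 3. A barycenter without moment conditions

Call a family $(q_i)_{i\in I}$ in $\mathcal P$ *tight* if $\{q_i,q_i^{-1}:i\in I\}$ is bounded in measure. Let $m$ be a mean on $I$, that is, a state on $\ell^\infty(I)$. A norm-bounded family $(x_i)$ in $M$ has an average $m(x_i)\in M$, defined by duality with $M_*$. For $h,q\in\mathcal P$ put
$$F(h,q)=h^{1/2}(h+q)^{-1}h^{1/2}.$$
Then $0\le F(h,q)\le1$ and $F(h^{-1},q^{-1})=1-F(h,q)$.

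**Proposition 3.1.** *For a tight family $(q_i)$ there is a unique $h=\operatorname{bar}(q_i)\in\mathcal P$ with $m(F(h,q_i))=\frac12$. It has the following properties.*

(a) *It is equivariant under trace-preserving automorphisms, under inversion, and under the congruences $q\mapsto sqs^*$ with $s\in GL(S)$.*

(b) *If $(q_i')$ is tight and $q_i\le q_i'$ on a set of indices of mean one, then $\operatorname{bar}(q_i)\le\operatorname{bar}(q'_i)$.*

(c) *If $\mu_t(q_i^{\pm1})\le\psi(t)$ with $\psi$ non-increasing, then $\mu_{4t}(h^{\pm1})\le3\psi(t)$ and $\mu_\infty(h^{\pm1})\le\psi(\infty)$.*

For bounded operators this equation defines the log-determinant mean. It and related means are constructed by fixed-point and monotonicity methods in [Pa, HL]. The point here is that tightness suffices.

*Proof.* **Step 1: a monotone map.** If $0\le x_i\le ss^*$ with $s\in GL(S)$, define
$$m(x_i)=s\,m\big(s^{-1}x_i(s^*)^{-1}\big)s^*.$$
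This does not depend on $s$. Indeed, given two choices $s$ and $s'$, put $k=ss^*+s's'^*$. The operators $k^{-1/2}s$ and $k^{-1/2}s'$ are bounded, so both choices agree with the choice $k^{1/2}$. The extended average is monotone and commutes with congruences. Hence
$$T(h)=m\big(2(h^{-1}+q_i^{-1})^{-1}\big)=2h^{1/2}\big(1-m(F(h,q_i))\big)h^{1/2}$$
is increasing in $h$ and in $(q_i)$, and is equivariant under simultaneous congruences.

Our equation is $T(h)=h$. Call $h\in\mathcal P$ a *subsolution* if $h\le T(h)$, that is, if $m(F(h,q_i))\le\frac12$. Define supersolutions by the reverse inequality. Inverting $h$ and all the $q_i$ interchanges the two notions.

**Step 2: a trace inequality.** Let $k,q\in\mathcal P$ and $\lambda>0$, and suppose that $e=1_{(\lambda,\infty)}(k)$ has finite trace. We claim that
$$\tau(eF(k,q)e)\ge\tau(eF(\lambda,q)e).\tag{3.1}$$
Put $k_e=ke$, $d=k_e-\lambda e$, $r=e(\lambda+q)^{-1}e$ and $r'=e(\lambda+d+q)^{-1}e$.

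In the finite corner $eSe$, the element $r$ is injective and hence invertible. Since $r\le e/\lambda$, we can write $r^{-1}=\lambda e+g$ with $g\ge0$. The resolvent identity gives $r-r'=rdr'$, so $r'=(k_e+g)^{-1}$. Since $k\le\lambda+d$ and $k_e\ge\lambda e$,
$$\begin{aligned}\tau(eF(k,q)e)&\ge\tau\big(k_e^{1/2}(k_e+g)^{-1}k_e^{1/2}\big)
=\tau(e)-\tau\big(g^{1/2}(k_e+g)^{-1}g^{1/2}\big)\\
&\ge\tau(e)-\tau\big(g(\lambda e+g)^{-1}\big)=\tau(\lambda r).\end{aligned}$$
This is (3.1).

**Step 3: every subsolution $k$ lies below every supersolution $h$.** After a congruence we may assume $h=1$. For $\lambda>1$ put
$$\theta_\lambda(s)=\frac{\lambda}{\lambda+s}-\frac1{1+s}=\frac{\lambda-1}{s+\lambda+1+\lambda s^{-1}},\qquad b_\lambda=m(\theta_\lambda(q_i)).$$
By tightness and Lemma 2.1(a), $b_\lambda\in\mathcal P$. Since $1$ is a supersolution,
$$m(F(\lambda,q_i))\ge\tfrac12+b_\lambda.\tag{3.2}$$
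If $e=1_{(\lambda,\infty)}(k)$ has finite trace, then (3.1) and (3.2) give $\frac12\tau(e)\ge\frac12\tau(e)+\tau(eb_\lambda e)$. This forces $e=0$. Consequently $k$ is bounded and $\|k\|\le\max(1,\mu_\infty(k))$.

Suppose that $\lambda:=\|k\|>1$, so that $\mu_\infty(k)=\lambda$. By (3.2),
$$k\le T(k)\le T(\lambda)\le\lambda(1-2b_\lambda).$$
For some $c>0$ the projection $1_{[0,c)}(b_\lambda)$ has finite trace. Hence $\mu_\infty(k)<\lambda$, a contradiction. Thus $k\le1$.

**Step 4: a tail estimate.** Let $\bar n(\lambda)=\sup_i n_{q_i}(\lambda)$. For $h\in\mathcal P$ and $\lambda>0$,
$$F(h,q_i)\ge F\big(h,\lambda+(q_i-\lambda)_+\big)=h(h+\lambda)^{-1}-y_i.$$
Here $0\le y_i\le1$, and $\operatorname{rk}y_i\le\bar n(\lambda)$ by the resolvent identity. Averaging gives
$$m(F(h,q_i))\ge h(h+\lambda)^{-1}-y,\qquad y\ge0,\quad\tau(y)\le\bar n(\lambda).\tag{3.3}$$

**Step 5: existence.** Let $\mathcal C=\{h\in\mathcal P:1\le h\le1+T(h)\}$, which contains $1$. For $h\in\mathcal C$ we have $m(F(h,q_i))\le\frac12(1+h^{-1})$. Take $\lambda\ge1$ and compress (3.3) by $1_{(7\lambda,\infty)}(h)$. Since $\frac78-\frac12-\frac1{14}>\frac14$, we get $n_h(7\lambda)\le4\bar n(\lambda)$. So $\mathcal C$ is bounded in measure.

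By Lemma 2.1(b) and monotonicity of $T$, the set $\mathcal C$ contains the supremum of each of its nonempty chains. It therefore has a maximal element $h$. Since $1+T(h)$ also lies in $\mathcal C$, we have $h=1+T(h)$. In particular a supersolution exists. Applying this to $(q_i^{-1})$ shows that a subsolution exists.

By Step 3 the subsolutions are bounded above. The same use of Zorn's lemma gives a maximal subsolution $h$. As $T(h)\ge h$ is again a subsolution, $T(h)=h$.

Step 3 gives uniqueness and (b), and uniqueness gives (a). Finally, for $\gamma>1$, compressing (3.3) by $1_{(\gamma\lambda,\infty)}(h)$ gives
$$n_h(\gamma\lambda)\le\frac{2(\gamma+1)}{\gamma-1}\,\bar n(\lambda).$$
Taking $\gamma=3$, and letting $\gamma\downarrow1$, gives the two bounds of (c) for $h$. Inversion gives them for $h^{-1}$. ∎

## 4. Proof of Theorem D

The formula $g\cdot q=\pi(g)\alpha_g(q)\pi(g)^*$ defines an order-preserving action of $G$ on $\mathcal P$, and barycenters are equivariant for it. Since $\pi(g)^{-1}=\alpha_g(\pi(g^{-1}))$, we have $\mu_t((g\cdot1)^{\pm1})\le\varphi(t)^2$.

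We take the barycenter of this orbit along a random walk and show that it hardly depends on the path. The coupling argument is modeled on the ergodicity properties of Poisson boundaries [Ka]. In Steps 1–3, $G$ is countable.

**Step 1: the random barycenter.** Fix a probability measure of full support on $G$, and give $\Omega=G^{\mathbb N}$ the product measure. Let $\mathcal M=L^\infty(\Omega)\bar\otimes M$ with the product trace. The action above extends to $\mathcal P(\mathcal M)$, acting trivially on $\Omega$.

The countably valued functions $q_j(g_1,g_2,\dots)=(g_1\cdots g_j)\cdot1$ form a tight sequence in $\mathcal P(\mathcal M)$. Let $H$ be their barycenter with respect to a shift-invariant mean on $\mathbb N$. Then
$$\mu_{4t}(H^{\pm1})\le3\varphi(t)^2,\qquad\mu_\infty(H^{\pm1})\le\kappa^2.\tag{4.1}$$

The identification $\Omega=G^n\times\Omega$ gives $\mathcal M\cong\prod_{v\in G^n}\mathcal M$, with the traces weighted by the probabilities of the words $v$. Write $x_v$ for the components of $x$, and $\bar v\in G$ for the product of the letters of $v$.

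We have $(q_{n+j})_v=\bar v\cdot q_j$. The family $(g\cdot H)_{g\in G}$ is tight, so the components $\bar v\cdot H$ define an element of $\mathcal P(\mathcal M)$. This element solves the barycenter equation for $(q_{n+j})_j$ in each component. By shift invariance and uniqueness,
$$H_v=\bar v\cdot H\qquad(v\in G^n).\tag{4.2}$$

**Step 2: comparison of independent copies.** Let $\mathcal M_2=L^\infty(\Omega\times\Omega)\bar\otimes M$, and let $x\mapsto x'$ and $x\mapsto x''$ be the two coordinate embeddings of $\mathcal M$. We claim that, with $L=\kappa^4$,
$$L^{-1}H''\le H'\le LH''.\tag{4.3}$$

For positive invertible $a,b$ put
$$\Delta_t(a,b)=\mu_t(b^{-1/2}ab^{-1/2})=\mu_t(a^{1/2}b^{-1}a^{1/2}).$$
This is increasing in $a$ and decreasing in $b$. A simultaneous congruence changes $b^{-1/2}ab^{-1/2}$ by a unitary conjugation, because $(sbs^*)^{-1/2}sb^{1/2}$ is unitary. So the distribution of $b^{-1/2}ab^{-1/2}$ is unchanged when $g\in G$ acts on both $a$ and $b$.

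Define trace-preserving embeddings $\iota_n',\iota_n'':\mathcal M\to\prod_{v\in G^n}\mathcal M_2$, again with weighted traces, by
$$\iota'_n(x)=((x_v)')_v,\qquad\iota''_n(x)=((x_v)'')_v.$$
They describe two paths that share their first $n$ steps. By (4.2),
$$\Delta_t(\iota'_nH,\iota''_nH)=\Delta_t(H',H'').\tag{4.4}$$

Fix $K>\kappa^2$. Let $e=1_{[1/K,K]}(H)$ and $H_0=e+H(1-e)$. Then $K^{-1}H_0\le H\le KH_0$, and $\operatorname{rk}(H_0-1)<\infty$ by (4.1). Thus $H_0-1$ is a limit in measure of elements of $L^2(\mathcal M)$, and hence of elements depending on finitely many coordinates. On each such element, $\iota_n'$ and $\iota_n''$ agree for large $n$. Therefore $\iota'_nH_0-\iota''_nH_0\to0$ in measure. By (4.4),
$$\Delta_{3t}(H',H'')\le K^2\Delta_{3t}(\iota_n'H_0,\iota_n''H_0)
\le K^2\big(1+\mu_t(H_0^{-1})\,\mu_t(\iota'_nH_0-\iota''_nH_0)\big)\longrightarrow K^2.$$
Letting $t\downarrow0$ and $K\downarrow\kappa^2$ gives $H'\le LH''$. The other half of (4.3) follows by symmetry.

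**Step 3: removing the randomness.** Let $\mathbb E:\mathcal M\to M$ be integration over $\Omega$. Apply the bounded operator monotone functions $f_j(s)=(s^{-1}+j^{-1})^{-1}$ to (4.3), and integrate out the first variable. This gives
$$f_j(L^{-1}H)\le\mathbb Ef_j(H)\le f_j(LH).$$
By Lemma 2.1(b), $h=\sup_j\mathbb Ef_j(H)$ exists in $\mathcal P(M)$, and $L^{-1}H\le h\le LH$. By (4.2) with $n=1$,
$$g\cdot h\le L\,g\cdot H=LH_g\le L^2h=\kappa^8h.$$
Also $\mu_{4t}(h^{\pm1})\le3\kappa^4\varphi(t)^2$ by (4.1).

**Step 4: arbitrary $G$.** For each countable subgroup $\Gamma$, let $h_\Gamma$ be the element just constructed. This family is tight. Let $h$ be its barycenter along a cofinal ultrafilter on the directed set of countable subgroups. Proposition 3.1 gives $g\cdot h\le\kappa^8h$ for every $g\in G$, together with the stated singular value bounds.

If $\kappa=1$, applying the inequality to $g$ and to $g^{-1}$ gives $g\cdot h=h$. This is the last assertion. ∎

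## 5. Additive cocycles

**Proposition 5.1.** *Let $\alpha$ be as in Theorem D, and let $c:G\to S$ satisfy $c(gg')=c(g)+\alpha_g(c(g'))$. Suppose that $\mu_t(c(g))\le f(t)$, where $f:(0,\infty)\to(0,\infty)$ is non-increasing. Then there is $a\in S$ with*
$$\mu_{Ct}(a)\le Cf(t)\quad(t>0),\qquad\|c(g)-(a-\alpha_g(a))\|\le Cf(\infty)\quad(g\in G),$$
*where $C$ is an absolute constant.*

*Proof.* Write $U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. For $\lambda>0$, apply Theorem D in $(M_2(M),\operatorname{Tr}\otimes\tau)$ to $\pi(g)=U(c(g)/\lambda)$, with $\varphi=1+f/\lambda$. Let $h$ be the resulting operator, and put $L=\kappa^8$.

There is $k\in\mathcal P$ with $h^{-1}\le\operatorname{diag}(k,k)$, so $h_{22}\ge k^{-1}$ is invertible. Hence
$$h=U(b)\operatorname{diag}(h_1,h_2)U(b)^*,\qquad h_2=h_{22},\quad b=h_{12}h_2^{-1},\quad h_1\in\mathcal P.$$
This factorization gives $h_1\le h_{11}$ and $h_2^{-1}\le(h^{-1})_{22}$. Therefore
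$$\mu_t(h_1)\le\mu_t(h),\qquad\mu_t(h_2^{-1})\le\mu_t(h^{-1}),\qquad\mu_{2t}(b)\le\mu_t(h)\mu_t(h^{-1}).\tag{5.1}$$
Consider the cocycle $d_g=c(g)/\lambda+\alpha_g(b)-b$. Apply the congruence by $U(-b)$ to $g\cdot h\le Lh$ and read off the diagonal entries:
$$\alpha_g(h_1)+d_g\alpha_g(h_2)d_g^*\le Lh_1,\qquad\alpha_g(h_2)\le Lh_2.\tag{5.2}$$

**Case 1: $f(\infty)=0$.** Then $L=1$. Using (5.2) for $g$ and $g^{-1}$ gives $\alpha_g(h_1)=h_1$, and then $d_g=0$. Thus $a(\lambda)=\lambda b$ implements $c$, in the sense that $c(g)=a(\lambda)-\alpha_g(a(\lambda))$.

Let $\sigma(\lambda)=\inf\{t>0:f(t)\le\lambda\}$ and $B=36^2$. For $t>\sigma(\lambda)$ we have $\mu_{16t}(h^{\pm1})\le36$. So (5.1) gives
$$n_{a(\lambda)}(B\lambda)\le32\sigma(\lambda).\tag{5.3}$$

We now combine the scales, as in the K-divisibility arguments of interpolation theory. The function $\sigma$ is finite and non-increasing. It tends to $0$ at infinity, and it tends to $\infty$ at $0$ because $f>0$.

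For $k\in\mathbb Z$, let $t_k$ be the least element of $\{0\}\cup2^{\mathbb Z}$ with $t_k\ge\sigma(2^k)$. The set $\{k:t_k<t_{k-1}\text{ or }t_k=0\}$ is unbounded in both directions. Enumerate it increasingly as $(k_j)_{j\in\mathbb Z}$, and put $\lambda_j=2^{k_j}$, $r_j=t_{k_j}$ and $a_j=a(\lambda_j)$. Then $\lambda_{j+1}\ge2\lambda_j$ and $r_{j+1}\le r_j/2$.

The difference $a_{j+1}-a_j$ is $\alpha$-invariant. Cut it at $2B\lambda_{j+1}$. By (5.3),
$$a_{j+1}-a_j=x_j+y_j,\qquad\|x_j\|\le2B\lambda_{j+1},\qquad\operatorname{rk}y_j\le64r_j,$$
with $x_j$ and $y_j$ invariant. Put
$$a=a_j-\sum_{i<j}x_i+\sum_{i\ge j}y_i.$$
The first series converges in norm and the second in measure. The operator $a$ is independent of $j$ and implements $c$. The first sum has norm at most $4B\lambda_j$, and the second has rank at most $128r_j$. Hence
$$n_a(5B\lambda_j)\le160r_j\qquad(j\in\mathbb Z).$$
Given $t>0$, choose $k$ with $f(t)\le2^k<2f(t)$, and take the largest $j$ with $k_j\le k$. Then $\lambda_j\le2f(t)$ and $r_j=t_k\le2t$. Thus $\mu_{320t}(a)\le10Bf(t)$.

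**Case 2: $f(\infty)>0$.** Take $\lambda=f(\infty)$. Then $L=2^8$ and $\mu_\infty(h^{\pm1})\le576$. Put $k=h_1+h_2^{-1}$ and $K=1153$. By (5.1), the projection $e=1_{(K,\infty)}(k)$ has finite trace. By (5.2), used for both $g$ and $g^{-1}$, we have $k\le L\alpha_g(k)$. Hence
$$(k+LK)^{-1}\ge(2LK)^{-1}(1-\alpha_g(e))\qquad(g\in G).$$

Let $y$ be the element of least norm in the closed convex hull of $\{\alpha_g(e)\}$ in $L^2(M)$. It is invariant, it satisfies $0\le y\le1$, and the last inequality holds with $y$ in place of $\alpha_g(e)$. So $p=1_{(1/2,\infty)}(y)$ is an invariant projection of finite trace, and $(k+LK)^{-1}\ge(4LK)^{-1}p^\perp$. It follows that $\|p^\perp kp^\perp\|\le4LK$.

From (5.2) we also get $d_gh_2d_g^*\le L^2h_1$. Therefore
$$\|p^\perp d_gp^\perp\|\le\|p^\perp h_1^{1/2}\|\,\|h_1^{-1/2}d_gh_2^{1/2}\|\,\|h_2^{-1/2}p^\perp\|\le4L^2K.$$
Cut $b=b'+b''$ at $K^2$. By (5.1), $\operatorname{rk}b''<\infty$. The cocycle
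$$c_0(g)=\lambda\big(p^\perp d_gp^\perp+b'-\alpha_g(b')\big)$$
has norm at most $C_0f(\infty)$, where $C_0=4L^2K+2K^2$. The values of the cocycle $c-c_0$ have rank at most $R=1+2\tau(p)+2\operatorname{rk}b''$. Now apply Case 1 to $c-c_0$, with the majorant $(1+C_0)f(t)\min(1,R/t)$. ∎

Taking $f(t)=\beta\min(1,R/t)$ gives a useful special case.

**Corollary 5.2.** *If $\|c(g)\|\le\beta$ and $\operatorname{rk}c(g)\le R<\infty$ for all $g$, then $c(g)=a-\alpha_g(a)$ for some $a\in M$ with $\|a\|\le C\beta$.*

## 6. Continuous derivations

### Proof of Theorem C(1)

Let $G$ be the unitary group of $A$, with $\alpha_u=\operatorname{Ad}u$. Then $c(u)=\delta(u)u^*$ is a cocycle, and $a-\alpha_u(a)=(\operatorname{ad}a)(u)u^*$. The convex hull of $G$ contains the open unit ball of $A$. So Proposition 5.1 gives the decomposition, and with it the surjectivity of $H^1(A,M)\to H_c^1(A,S(M,\tau))$. This map is well defined because derivations from a C\*-algebra into a Banach bimodule are bounded [Ri].

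For injectivity, suppose that $\operatorname{ad}a$ maps $A$ into $M$, where $a\in S(M,\tau)$. Write $a=a'+a''$ with $a'\in M$ and $\operatorname{rk}a''<\infty$. The derivation $\operatorname{ad}a''$ is bounded on $A$, and its values have rank at most $2\operatorname{rk}a''$. By Corollary 5.2 it is implemented in $M$. ∎

### A maximal inequality

The next lemma is a form of Ottaviani's inequality.

**Lemma 6.1.** *Every countable group $\Gamma$ carries probability measures $\beta_n$ with the following property. Let $\ell_t:\Gamma\to[0,\infty]$ satisfy $\ell_t(g^{-1})=\ell_t(g)$ and $\ell_{2t}(gg')\le\ell_t(g)+\ell_t(g')$ for all $t>0$. If $\sup_\Gamma\ell_{4t}>4K$, then*
$$\liminf_n\beta_n\{\ell_t>K\}\ge\tfrac12.$$

*Proof.* Let $(w_j)_{j\ge0}$ be a random walk starting at the identity, whose increments have full support. Let $T_n$ be independent of the walk, with $\mathbb P(T_n\ge j)=(1-1/n)^j$. Let $\beta_n$ be the law of $w_{T_n}$.

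Almost surely some increment satisfies $\ell_{4t}(w_j^{-1}w_{j+1})>4K$. So $J=\min\{j:\ell_{2t}(w_j)>2K\}$ is almost surely finite. Conditionally on $J\le T_n$, the element $w_J^{-1}w_{T_n}$ has law $\beta_n$. If $\ell_t(w_J^{-1}w_{T_n})\le K$, then $\ell_t(w_{T_n})>K$. Thus
$$\beta_n\{\ell_t>K\}\ge\mathbb P(J\le T_n)\big(1-\beta_n\{\ell_t>K\}\big),$$
and $\mathbb P(J\le T_n)\to1$. ∎

### The local measure topology

We recall some standard facts; see [Ye] and [BCS2, §2]. For a central partition of unity $(z_i)$, we have $LS(M)=\prod_iLS(Mz_i)$ with the product topology.

Suppose that the center is $L^\infty(X,\nu)$, with $\nu$ a probability measure. There is a normal dimension function $D$ on the projections of $M$, with values in the measurable functions $X\to[0,\infty]$. On the type III summand, $D(p)$ is $\infty$ on the central support of $p$ and $0$ elsewhere. On the semifinite summand, $D$ is the restriction of an extended center-valued trace, and $\tau(p)=\int D(p)\,d\nu$ defines a faithful normal semifinite trace.

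Put $d_x(\lambda)=D(1_{(\lambda,\infty)}(|x|))$. Then $E=LS(M)$ has the following properties.

- **(E1)** $E$ is a complete metrizable topological \*-algebra. Moreover, $x_n\to0$ if and only if $d_{x_n}(\varepsilon)\to0$ in $\nu$-measure for every $\varepsilon>0$.
- **(E2)** A closed densely defined operator $x$ affiliated with $M$ belongs to $E$ if and only if $d_x(\lambda)\to0$ in $\nu$-measure as $\lambda\to\infty$.
- **(E3)** For $\lambda,\lambda'\ge0$ we have $d_{x+y}(\lambda+\lambda')\le d_x(\lambda)+d_y(\lambda')$. For contractions $a,b\in M$ we have $d_{axb}\le d_x$.

The same properties hold for $E=S(M,\tau)$, with $X$ a point and $D=\tau$.

### Proof of Theorem C(2) and (3)

We work on one central summand at a time, with the unitary group $G$ of $A$ acting on that summand. We may therefore assume that the center is as above, and that $M$ is semifinite or of type III. For $u\in G$ and $\xi\in X$ put
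$$\ell_t(u)(\xi)=\inf\{\lambda\in\mathbb Q_{>0}:d_{\delta(u)}(\lambda)(\xi)\le t\}.$$
Let $\Gamma\le G$ be countable. By (E3) and the Leibniz rule, these functions satisfy the hypotheses of Lemma 6.1 on $\Gamma$ for almost every $\xi$. Let $Y$ be the set where $\sup_\Gamma\ell_{4t}=\infty$. For every integer $K\ge1$, Lemma 6.1 and Fatou's lemma give
$$\tfrac12\nu(Y)\le\sup_{u\in\Gamma}\nu\{\ell_t(u)>K\}\le\sup_{u\in G}\nu\{d_{\delta(u)}(K)>t\}.$$
The right side tends to $0$ as $K\to\infty$, by continuity of $\delta$. So $\nu(Y)=0$.

The lattice supremum of a family of measurable functions is attained on a countable subfamily. Hence $\sup_{u\in G}\ell_{1/n}(u)$ is finite almost everywhere for each $n$. Discarding a set of measure at most $\varepsilon2^{-n}$ for each $n$ makes each of these functions bounded. Exhausting $X$ in this way, we obtain a countable central partition of unity $(z_j)$ and constants $K_{j,n}$ with
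$$d_{z_j\delta(u)}(K_{j,n})\le1/n\qquad(u\in G).$$

In type III this says that $\|z_j\delta(u)\|\le K_{j,1}$, and we take $a=0$. In the semifinite case it says that the cocycle $z_j\delta(u)u^*$ is bounded in measure in $S(Mz_j,\tau)$. Proposition 5.1 then gives $a_j\in S(Mz_j,\tau)$ such that $z_j\delta-\operatorname{ad}a_j$ maps $A$ into $M$. Taking $a=\sum_ja_j$ proves (2).

Part (2) has the following consequence.

> **(∗)** If every derivation $A\to M$ is implemented in $LS(M)$, then every continuous derivation $A\to LS(M)$ is inner.

Indeed, if $z_j(\delta-\operatorname{ad}a)=\operatorname{ad}b_j$, then $a+\sum_jz_jb_j$ implements $\delta$.

If $M$ is finite, then $LS(M)=S(M)$, and $M$ is a product of algebras with finite traces. Applying Corollary 5.2 on each of them gives $H^1(A,M)=0$. Now (∗) proves (3). ∎

### Integrability of the implementing operator

**Corollary 6.2.** *Let $\mathfrak F$ be a symmetric Banach function space on $(0,\infty)$ with the Fatou property and with $1\notin\mathfrak F$. Let $\Phi$ be any increasing homeomorphism of $[0,\infty)$. Suppose that a derivation $\delta:A\to S(M,\tau)$ satisfies*
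$$I:=\sup_{u\in A\text{ unitary}}\|\Phi(\mu(\delta(u)))\|_{\mathfrak F}<\infty.$$
*Then $\delta=\operatorname{ad}a$ for some $a$ with $\|\Phi(\mu(a)/(4C))\|_{\mathfrak F}\le15CI$.*

*Proof.* Assume $I>0$. The function $f_0(t)=\sup_u\mu_t(\delta(u))$ is finite, because $\Phi(\mu_t(\delta(u)))\|1_{(0,t)}\|_{\mathfrak F}\le I$. Choose a countable group $\Gamma$ of unitaries giving the same supremum at every rational $t$. Then $\sup_\Gamma\mu_{4t}(\delta(u))\ge f_0(5t)$ for all $t$. Lemma 6.1 gives
$$\Phi(f_0(5t)/4)\le2\liminf_n\sum_{u\in\Gamma}\beta_n(u)\,\Phi(\mu_t(\delta(u))).$$
By the Fatou property, the left side has norm at most $2I$.

Add to it a strictly positive non-increasing function of norm at most $I$, and write the sum as $\Phi(f(5t)/4)$. Then $f\ge f_0$ and $f>0$. Also $f(\infty)=0$, because $1\notin\mathfrak F$. Theorem C(1) gives $\delta=\operatorname{ad}a$ with $\mu_{5Ct}(a)/(4C)\le f(5t)/4$. Dilation by $5C$ has norm at most $5C$ on $\mathfrak F$, which proves the estimate. ∎

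Take $\Phi(x)=x^r$ and $\mathfrak F=L_{p/r,s/r}$ with $0<r<\min(p,s)$. This gives the Lorentz space estimate of [GHXZ, Corollary 1.2] for bounded derivations. Taking $\mathfrak F=L_1$ covers conditions as weak as $\sup_u\tau(\log\log(e+|\delta(u)|))<\infty$.

## 7. Automatic continuity

### An obstruction gives a discontinuous derivation

This direction is the construction of [BPS]. Let $p$ be an obstruction. By [BCS1, Theorem 3.4], the algebra $L^0(Y)$ of an atomless measure space has a nonzero derivation $\partial$. It vanishes on projections. It does not vanish on $L^\infty(Y)$, since every measurable function is a quotient of bounded ones. Then
$$\delta(x)=(\mathrm{id}_{M_k}\otimes\partial)(xp)\tag{7.1}$$
defines a derivation $N\to M_k(L^0(Y))\subseteq E$. It vanishes on the projections of the center $Z(N)$. It does not vanish on $Z(N)$, because $Z(N)p=Z(Np)$. So it is discontinuous, and in particular it is not inner.

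### The separating space

Now let $\delta:N\to E$ be a discontinuous derivation. We must find an obstruction.

If $E=LS(M)$, then $z\delta$ is discontinuous for some central $z\in M$ such that $Mz$ has $\sigma$-finite center. By the Leibniz rule, $z\delta$ factors through $Nz$. An obstruction for $Nz\subseteq Mz$ is also one for $N\subseteq M$. So in both cases we may assume (E1)–(E3).

By the closed graph theorem, the separating space
$$\mathfrak S=\{y\in E:\ \delta(x_j)\to y\text{ for some }x_j\in N\text{ with }\|x_j\|\to0\}$$
is nonzero. It is an $N$-bimodule. Its elements commute with $Z(N)$, since $[z,\delta(x_j)]=[x_j,\delta(z)]\to0$ for $z\in Z(N)$.

For $y\in E$, let $R(y)=d_y(0)$ be the dimension of its support, and put
$$\rho(y)=\int\min(1,R(y))\,d\nu.$$
The function $R$ is subadditive and does not increase under left or right multiplication. The function $\rho$ is lower semicontinuous, because $d_y(\varepsilon)\le R(y_n)+d_{y-y_n}(\varepsilon)$.

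The first lemma is a gliding hump argument of the kind used in automatic continuity theory [Si].

**Lemma 7.1.** *Let $Q_n(x)=a_nx-xb_n$, where $a_n,b_n\in N$ are contractions. Suppose that $y_n=\lim_j\delta(x_{n,j})$, where $\|x_{n,j}\|\to0$ as $j\to\infty$, and $Q_m(x_{n,j})=0$ for all $m<n$. Then $\rho(Q_ny_n)\to0$.*

*Proof.* Fix a translation-invariant metric on $E$. We choose scalars $\lambda_n\ge n$ and elements $x_n\in N$ inductively. First take $\lambda_n$ so large that
$$\lambda_n^{-1}\big(Q_n\delta(x_1+\dots+x_{n-1})-\delta(a_n)r+r\delta(b_n)\big)$$
is within $1/n$ of $0$ for every contraction $r\in N$. Then put $x_n=\lambda_nx_{n,j}$, with $j$ so large that $\|x_n\|\le2^{-n}$ and $Q_n\delta(x_{n,j})$ is within $1/n$ of $Q_ny_n$.

Let $x=\sum_nx_n$ and $r_n=\sum_{m>n}x_m$. Since $Q_nr_n=0$, we have
$$Q_n\delta(r_n)=-\delta(a_n)r_n+r_n\delta(b_n).$$
So $\lambda_n^{-1}Q_n\delta(x)$ is within $2/n$ of $Q_ny_n$. But $\lambda_n^{-1}Q_n\delta(x)\to0$. Hence $Q_ny_n\to0$.

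The hypotheses are unchanged if each $y_n$ is multiplied by a scalar. Choose positive scalars so large that $\int\min(1,d_{Q_ny_n}(1))\,d\nu\ge\frac12\rho(Q_ny_n)$. The conclusion now follows from (E1). ∎

Let $B\subseteq N$ be a copy of $M_k$, with matrix units $e_{ij}$ and unit $e$, where $e$ need not be $1$. Put $V_B=\{y\in e\mathfrak Se:y\text{ commutes with }B\}$. Every $y\in e\mathfrak Se$ can be written
$$y=\sum_{i,j}e_{ij}y_{ij},\qquad y_{ij}=\sum_le_{li}ye_{jl}\in V_B.\tag{7.2}$$
Each $y\in V_B$ is a limit of $\delta(x_j)$ with $x_j\to0$ and $x_j$ commuting with $B$. To see this, replace any approximating sequence $x_j$ by $\sum_le_{l1}x_je_{1l}$.

The next lemma adapts the factor-two comparison between commutative and noncommutative rank [FR]. It is essential that its constant does not depend on $k$.

**Lemma 7.2.** $\sup_{V_B}\rho\ge\frac12\sup_{e\mathfrak Se}\rho$.

*Proof.* Let $s=\sup_{V_B}\rho$, and choose $w\in V_B$ with $\rho(w)>s-\varepsilon$. Its left and right supports $l$ and $r$ commute with $B$. For $v\in V_B$ put $\hat v=l^\perp vr^\perp$. As $t\downarrow0$,
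$$(l+t^{-1/2}l^\perp)(w+tv)(r+t^{-1/2}r^\perp)\to w+\hat v.$$
Since $R(w+\hat v)=R(w)+R(\hat v)$, lower semicontinuity gives
$$\int\min\big(1,R(w)+R(\hat v)\big)\,d\nu\le s<\rho(w)+\varepsilon.\tag{7.3}$$

For $y\in e\mathfrak Se$, formula (7.2) gives $y=ly+l^\perp yr+\sum e_{ij}\hat y_{ij}$. Hence
$$R(y)\le2R(w)+\sum_{i,j}R(\hat y_{ij}).$$
For fixed $a\in[0,\infty]$, the function $b\mapsto\min(1,a+b)-\min(1,a)$ is subadditive. So (7.3) yields $\rho(y)\le2\rho(w)+k^2\varepsilon\le2s+k^2\varepsilon$. Let $\varepsilon\to0$. ∎

### Proof of Theorem A(1)

**The type II and properly infinite summands.** Let $e\in Z(N)$ be the complement of the finite type I summand. Repeated halving gives mutually commuting unital copies of $M_2$ in $Ne$. Let $u_n,v_n$ be anticommuting self-adjoint unitaries in the $n$th copy. Let $B_n$ be generated by the first $n$ copies, with $B_0=\mathbb Ce$.

Suppose that $e\mathfrak S\ne0$. By Lemma 7.2 there are $w_n\in V_{B_n}$ with $\inf_n\rho(w_n)>0$. Put $y_n=v_nw_n\in V_{B_{n-1}}$ and $Q_n=\operatorname{ad}u_n$. Lemma 7.1 applies, by the observation after (7.2). However, $Q_ny_n=2u_nv_nw_n$, so $\rho(Q_ny_n)=\rho(w_n)$ does not tend to $0$. This contradiction shows that $e\mathfrak S=0$.

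**The finite type I summands.** Since $\mathfrak S\ne0$, there is therefore a projection $e\in Z(N)$ such that $Ne$ is homogeneous of type I$_k$, $k<\infty$, and $e\mathfrak S\ne0$. Write $Ne=B\otimes Z(N)e$ with $B\cong M_k$.

By (7.2) there is a nonzero $y\in V_B$. It commutes with $B$ and with $Z(N)$, hence with $N$. Its support $p\le e$ lies in $N'\cap M$, and $Np\cong M_k(Z(N)p)$. We show that $p$ is an obstruction.

An atom of $Z(N)p$ would have the form $zp$, with $z$ an atom of $Z(N)e$. But then $Nz$ is finite-dimensional, so $\delta$ is continuous on it. This gives $zy=0$, and so $zp=0$. Thus $Z(N)p$ is atomless.

Next let $(z_n)$ be pairwise orthogonal projections in $Z(N)$. Choose $x_j\to0$ with $\delta(x_j)\to y$. Apply Lemma 7.1 with $Q_n(x)=z_nx$, $x_{n,j}=z_nx_j$ and $y_n=z_ny$. We obtain
$$\rho(z_np)=\rho(z_ny)\to0.\tag{7.4}$$

Let $h\ge0$ be affiliated with $Z(N)p$, and put $f_n=1_{(n,\infty)}(h)$, so that $f_n\downarrow0$. Suppose that $\rho(f_n)\ge c>0$ for all $n$. By normality of $D$ there are $n_1<n_2<\cdots$ with $\rho(f_{n_i}-f_{n_{i+1}})\ge c/2$. These differences lift to orthogonal projections in $Z(N)$, contradicting (7.4).

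So $\rho(f_n)\to0$, and $h\in E$ by (E2). It follows that every operator affiliated with $Np\cong M_k(Z(N)p)$ belongs to $E$. Hence $p$ is an obstruction. ∎

### Proof of Theorem A(2)

Both conditions are necessary: the first by (7.1), and the second because $M\subseteq E$.

Conversely, suppose that they hold. By part (1), every derivation $N\to E$ is continuous. It is then inner, by Theorem C(1) if $E=S(M,\tau)$ and by (∗) if $E=LS(M)$. The last assertion of the theorem is the injectivity statement in Theorem C(1). ∎

### Proof of Corollary B

We first check that $H^1(N,M)=0$ in all three cases. Case (a) was treated in the proof of Theorem C(3). Case (c) is the Kadison–Sakai theorem that derivations of a von Neumann algebra are inner [Sa].

In case (b), let $\delta:N\to M$ be a derivation, and let $p\in N$ be a projection of finite trace. For $x\in pNp$ we have $\delta(x)=\delta(p)x+p\delta(x)$, so $\operatorname{rk}\delta(x)\le2\tau(p)$. Apply Corollary 5.2 to the unitary group of $pNp+\mathbb C1$. It gives $a_p\in M$, with $\|a_p\|\le C\|\delta\|$, implementing $\delta$ on $pNp$.

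These projections $p$ form a net increasing to $1$. Let $a$ be an ultraweak cluster point of $(a_p)$. Then $\delta'=\delta-\operatorname{ad}a$ vanishes on all corners of $N$ of finite trace. For $x\in N$, the element $xp$ lies in such a corner. So $\delta'(x)p=\delta'(xp)-x\delta'(p)=0$ for every $p$, and $\delta'=0$.

Now suppose that the finite type I summand of $N$ is atomic. There is no obstruction, because for $p\in N'\cap M$ the algebra $Np$ is isomorphic to a central summand of $N$. Given a derivation $\delta:\mathcal A\to E$, Theorem A provides $a\in E$ such that $\delta'=\delta-\operatorname{ad}a$ vanishes on $N$. For $x\in\mathcal A$, both $b=(1+|x|)^{-1}$ and $xb$ belong to $N$. Hence $\delta'(x)b=0$. Since $b$ is invertible in $E$, we get $\delta'(x)=0$.

Conversely, suppose that this summand is not atomic. Choose a nonzero central projection $p\in N$ with $Np\cong M_k(L^\infty(Y))$ and $Y$ atomless. In case (b) we may shrink $p$ so that $\tau(p)<\infty$. In cases (a) and (c), $p$ is finite in $M$. In every case, all operators affiliated with $Np$ belong to $E$. Formula (7.1) then defines a derivation $\mathcal A\to E$ that is not inner. ∎
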